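\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Peaked solutions with prescribed action for NLS equations on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing subcritical nonlinear Schr\"odinger equation with Dirichlet conditions on domains of $\R^N$, $N\ge2$. First, we construct smooth domains on which the infimum of the action over the Nehari manifold, and the actions of all the solutions up to a given threshold, take prescribed values. In particular, the Nehari level and the least action of a solution can differ by any amount with neither of them attained. This answers a question of De Coster, Dovetta, Galant and Serra. Second, we prove that on an arbitrary domain positive solutions have at most countably many action levels. The two results together characterize the sets of levels that can occur up to any threshold smaller than twice the Nehari level.
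\end{abstract}

\section{Introduction}

Standing waves $e^{i\lambda t}u(x)$ of the focusing nonlinear Schr\"odinger (NLS) equation in a domain $\Omega\subset\R^N$ correspond to solutions of
\begin{equation}\label{eq:NLS}
-\Delta u+\lambda u=|u|^{p-1}u,\qquad u\in H^1_0(\Omega)\setminus\{0\},
\end{equation}
where $\lambda>0$ and $p>1$ is subcritical. If $\Omega$ is bounded, a solution is found by minimization. If $\Omega$ is unbounded, minimizing sequences may escape to infinity, and the outcome depends on the geometry. There is no solution in domains that widen in a fixed direction \cite{EL}. In exterior domains there is no minimizer, but there are positive solutions at higher levels \cite{BC,BaL}. Further classes of domains are treated in \cite{LTW}, and similar phenomena are well known on metric graphs \cite{AST,DDGST}.

In this situation the term \emph{ground state} has two meanings. The solutions of \eqref{eq:NLS} are the nonzero critical points of the \emph{action}
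\[
J(u):=\frac12\int_\Omega\big(|\nabla u|^2+\lambda u^2\big)\,dx-\frac1{p+1}\int_\Omega|u|^{p+1}\,dx .
\]
One can minimize $J$ over the Nehari manifold or over the set of solutions, which gives the two levels
\[
c(\Omega):=\inf\{J(u):u\in H^1_0(\Omega)\setminus\{0\},\ J'(u)[u]=0\},
\]
\[
\sigma(\Omega):=\inf\{J(u):u\text{ solves \eqref{eq:NLS}}\}.
\]
Clearly $c\le\sigma$. De Coster, Dovetta, Galant and Serra \cite{DDGS} singled out four alternatives:
\begin{itemize}
\item[A1)] $c=\sigma$, and both are attained;
\item[A2)] $c=\sigma$, and neither is attained;
\item[B1)] $c<\sigma$, and only $\sigma$ is attained;
\item[B2)] $c<\sigma$, and neither is attained.
\end{itemize}
They proved that all four occur on metric graphs, with constructions specific to that setting. They asked whether the same is true for open subsets of $\R^N$, describing part of this problem as out of reach. To our knowledge it has remained open. The hardest case is B2, where one has to produce infinitely many solutions and also exclude every solution of lower action.

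We answer this question by solving a more precise inverse problem. There are two main results.

The first says that the bottom of the set of critical levels can be prescribed (Theorem \ref{thm:main}). We assign $c(\Omega)$, a threshold $b$ and a finite or infinite sequence of levels, and we build a smooth domain in which the solutions with $J\le b$ are, up to sign, exactly one for each assigned level. It follows that the four alternatives occur, with arbitrary admissible values of $c$ and $\sigma$ (Corollary \ref{cor:four}).

The second says that nothing more can happen at low levels. On any domain, bounded or not and with no regularity assumption, the positive solutions have at most countably many levels (Theorem \ref{thm:count}). This leads to a necessary and sufficient condition (Corollary \ref{cor:iff}).

The scheme of the construction comes from the work of Dovetta, Ghimenti, Micheletti and Pistoia on graphs with terminal edges \cite{DGMP}. There, each terminal edge carries a model solution with invertible linearization, so that a contraction argument gives a peaked solution with no reduced equation left to solve. Conversely, a count of the action shows that every low action solution is close to one of these models. We replace terminal edges by balls lying behind thin necks. The radius of each ball is a free parameter, which we use to adjust the level. We then attach a widening horn, which determines $c(\Omega)$. The delicate point is to prove that no solution, of any sign, lives in the horn, however far from the necks it may concentrate.

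Several other ideas are borrowed. Nondegenerate solutions were continued to dumbbell domains by Dancer \cite{Da1}. Prescribing a spectrum by means of weakly coupled pieces is familiar in the linear theory \cite{CdV,HSS}; see \cite{BF} for a nonlinear example on a disconnected set. In the horn we make the argument of Esteban and Lions \cite{EL} quantitative. Theorem \ref{thm:count} follows the analytic approach to the Morse--Sard theorem \cite{FNSS}. On regular bounded domains, analyticity near positive solutions was exploited in \cite{Da2,FS}; we need it on unbounded domains with no uniform control of the boundary.

Some questions are left open. We do not know whether Theorem \ref{thm:count} holds for sign--changing solutions for every $p$. When infinitely many levels are assigned, our boundaries are smooth but need not be uniformly smooth, and it would be interesting to know which sets of levels occur under uniform bounds. We also do not treat the problem with prescribed mass.

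\medskip
Section \ref{sec:setting} contains the precise statements. In Section \ref{sec:profile} we define the domains and describe their low action solutions. In Section \ref{sec:LS} we construct the peaked solutions and prove Theorem \ref{thm:main}. Section \ref{sec:count} contains the proof of Theorem \ref{thm:count}.

\section{Setting and main results}\label{sec:setting}

Throughout, $N\ge2$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. A domain is a connected open set. Solutions are real--valued and, as in \eqref{eq:NLS}, nonzero. A dilation changes $\lambda$ and multiplies all the levels by the same constant, so we take $\lambda=1$.

Functions in $H^1_0(\Omega)$ are extended by zero and regarded as elements of $H:=H^1(\R^N)$, with the usual scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We write $|\cdot|_q$ for the $L^q$ norm, and set $f(s):=|s|^{p-1}s$ and $\kappa:=\frac12-\frac1{p+1}$. On the Nehari manifold $J(u)=\kappa\|u\|^2=\kappa|u|_{p+1}^{p+1}$, and
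\[
c(\Omega)=\kappa\,S(\Omega)^{\frac{p+1}{p-1}},\qquad S(\Omega):=\inf_{H^1_0(\Omega)\setminus\{0\}}\frac{\|u\|^2}{|u|_{p+1}^2}.
\]
Thus $c(\Omega)\ge m:=c(\R^N)>0$. Minimizers for $c(\Omega)$ are solutions. A sign--changing solution has $J\ge2c(\Omega)$, since its positive and negative parts belong to the Nehari manifold. In a domain, every other solution is strictly positive or strictly negative.

We use the following known facts.

\smallskip
(a) In the ball $B_R$, problem \eqref{eq:NLS} has exactly one positive solution $U$. It is nondegenerate: the equation $-\Delta\phi+\phi=f'(U)\phi$ has only the trivial solution in $H^1_0(B_R)$. See \cite{GNN,Kw,LN}, and also \cite{NTV}. Its action is $\beta(R):=c(B_R)$. By scaling and the strong maximum principle, $\beta$ is a continuous, strictly decreasing bijection from $(0,\infty)$ onto $(m,\infty)$. By scaling again, the level $c(Z_\rho)$ of the cylinder $Z_\rho:=\R\times\{|x'|<\rho\}$ is continuous in $\rho$, and tends to $\infty$ as $\rho\to0$ and to $m$ as $\rho\to\infty$. We set $Z_\infty:=\R^N$.

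\smallskip
(b) For $g\in L^2+L^{(p+1)/p}$, let $G_\Omega g\in H^1_0(\Omega)$ be defined by $\langle G_\Omega g,\phi\rangle=\int g\phi$ for all $\phi\in H^1_0(\Omega)$. The operator $G_\Omega$ preserves positivity and is bounded uniformly in $\Omega$, and \eqref{eq:NLS} reads $u=G_\Omega f(u)$. If $v=G_\Omega g$, Kato's inequality gives $-\Delta|v|+|v|\le|g|$ in the whole of $\R^N$. Hence, for $g\in L^2\cap L^\infty$,
\begin{equation}\label{eq:sup}
|v|_\infty\le|g|_\infty,\qquad |v|_\infty\le C\big(t^{-N/2}|v|_2+t^2|g|_\infty\big)\quad\text{for all }t>0 .
\end{equation}
Likewise, by Moser iteration \cite[Chapter 8]{GT}, for every $b$ there are constants $M,C_b$, independent of $\Omega$, such that every solution with $J(u)\le b$ satisfies
\begin{equation}\label{eq:M}
|u|^{p-1}\le M,\qquad |u(x)|\le C_b|u|_{L^2(B(x,1))}.
\end{equation}

(c) If $v\in H^2_{\rm loc}$ satisfies $|\Delta v|\le C|v|$ in a domain and vanishes on a nonempty open subset, then $v\equiv0$ (unique continuation, see \cite{JK}).

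\smallskip
Our first result prescribes all the solutions up to a given level.

\begin{thm}\label{thm:main}
Let $m\le c\le b<\infty$. Let $(a_j)$ be a finite (possibly empty) or infinite sequence in $[c,b]$, with repetitions allowed, such that
\[
a_j>m\ \text{ for all }j,\qquad b<c+\inf_j a_j .
\]
Then there is a smooth unbounded domain of revolution $\Omega\ne\R^N$ such that
\begin{enumerate}
\item $c(\Omega)=c$;
\item problem \eqref{eq:NLS} has distinct positive solutions $u_j$ with $J(u_j)=a_j$;
\item the functions $\pm u_j$ are the only solutions with $J\le b$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:four}
Let $m\le c\le\sigma<\infty$. There is a smooth domain with $c(\Omega)=c$ and $\sigma(\Omega)=\sigma$ in which $\sigma(\Omega)$ is attained, and there is one in which it is not attained. In particular, each of A1, A2, B1, B2 occurs in every dimension $N\ge2$, for every subcritical $p$ and every $\lambda>0$.
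\end{cor}

The second result goes in the opposite direction.

\begin{thm}\label{thm:count}
Let $\Omega\subset\R^N$ be any domain. On the set of positive solutions of \eqref{eq:NLS}, endowed with the $H^1$ topology, $J$ is locally constant. Hence $J$ takes at most countably many values on this set. If $\Omega$ is bounded, only finitely many of these values lie below any given number.
\end{thm}

Let $\Lambda(\Omega)$ denote the set of the actions of all the solutions of \eqref{eq:NLS}.

\begin{cor}\label{cor:iff}
Let $m\le c\le b<2c$ and $A\subset[c,b]$. There is a smooth domain $\Omega\neq\R^N$ with $c(\Omega)=c$ and $\Lambda(\Omega)\cap[c,b]=A$ if and only if $A$ is at most countable and $m\notin A$.
\end{cor}

\begin{rem}
No closedness or discreteness is required of $A$. For instance, the levels in $[c,b]$ can be exactly the rational numbers of $(c,b)$. Theorem \ref{thm:main} also gives domains with any prescribed finite or countably infinite number of positive minimizers for $c(\Omega)$.
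\end{rem}

\subsection{Notations}
\begin{itemize}
\item We write $x=(x_1,x')\in\R\times\R^{N-1}$. The outer normal is $\nu$, and $\nu_1$ is its first component.
\item If a function vanishes for $|x'|\ge\eta$, then $\int v^2dx'\le\eta^2\int|\nabla v|^2dx'$ on almost every section $x_1=t$. We call this the sectional Poincar\'e inequality.
\item If $u$ is a solution and $\zeta=\zeta(x_1)$ is bounded and Lipschitz, testing the equation with $\zeta^2u$ gives
\begin{equation}\label{eq:cacc}
\|\zeta u\|^2=\int\zeta^2|u|^{p+1}+\int|\zeta'|^2u^2 .
\end{equation}
\end{itemize}

\section{Profile of low action solutions}\label{sec:profile}

In this section and in the next one, $c$, $b$ and $(a_j)$ are as in Theorem \ref{thm:main}, and $M,C_b$ are given by \eqref{eq:M}. We begin with two lemmas. The first one is the standard tool for varying domains.

\begin{lem}\label{lem:limit}
Let $D$ be a smooth domain, let $O\supset\overline D$ be open, and let $\Omega_k$ be open sets. Assume that every compact subset of $D$ lies in $\Omega_k$ for large $k$, and that almost every point of $O\setminus D$ lies outside $\Omega_k$ for large $k$.
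\begin{enumerate}
\item If $v_k\in H^1_0(\Omega_k)$ and $v_k\rightharpoonup v$ in $H$, then $v=0$ a.e.\ in $O\setminus D$ and $v\mathbf 1_D\in H^1_0(D)$.
\item If $g\in L^{(p+1)/p}$ vanishes outside $D$, then $G_{\Omega_k}g\to G_Dg$ in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Along a subsequence $v_k\to v$ a.e., so $v=0$ a.e.\ in $O\setminus D$. Thus $v$ has zero trace on $\partial D$, which gives the first claim.

Now let $v_k=G_{\Omega_k}g$ and $v_0=G_Dg$, and let $v$ be a weak limit of a subsequence. Testing with functions in $C_c^\infty(D)$ shows that $v\mathbf 1_D=v_0$. Then $\|v_k\|^2=\int gv_k\to\int gv_0=\|v_0\|^2$ and $\langle v_k,v_0\rangle\to\|v_0\|^2$. Hence $v_k\to v_0$.
\end{proof}

The second lemma says that a function which does not grow too fast along a tube can be detected from the wall of the tube.

\begin{lem}\label{lem:obs}
Fix $d,L>0$. For every $R\ge d$ there is $\Gamma(R)$, nondecreasing in $R$, with the following property. Let $h\in C^3([0,3])$ satisfy $d/2\le h\le R$ and $|h'|,|h''|,|h'''|\le L$. Set
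\[
D=\{0<x_1<3,\ |x'|<h(x_1)\},\qquad D'=D\cap\{1<x_1<2\}.
\]
If $v\in C^2(\overline D)$ vanishes for $|x'|=h(x_1)$, $|\Delta v|\le(M+1)|v|$ and $\int_Dv^2\le7\int_{D'}v^2$, then
\[
\int_{D'}v^2\le\Gamma(R)\int_{\{1<x_1<2,\ |x'|=h(x_1)\}}|\nabla v|^2 .
\]
\end{lem}

\begin{proof}
Otherwise there are $h_k,v_k$ as above such that $\int_{D_k'}v_k^2=1$ and the boundary integrals tend to zero. We may assume that $h_k\to h$ in $C^2$. Straighten the tubes by setting $x'=h_k(x_1)y'$. Local $W^{2,q}$ estimates up to the wall, valid for every $q<\infty$, give a subsequence converging in $C^1$, and weakly in $H^2$, for $1/2\le x_1\le5/2$.

The limit $v$ satisfies $|\Delta v|\le(M+1)|v|$ and $\int_{D'}v^2=1$, and both $v$ and $\nabla v$ vanish on the wall of $D'$. Its extension by zero to the slab $\{1<x_1<2\}$ is therefore in $H^2_{\rm loc}$ and satisfies the same inequality. This contradicts (c).
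\end{proof}

\subsection{The domains}

\emph{The horn.} By (a) there is $\rho\in(0,\infty]$ with $c(Z_\rho)=c$. Fix $0<d\le\min\{1,\rho/2\}$ with $Md^2\le1/2$, and a smooth nondecreasing function $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $t\ge0$ let
\[
h(t):=d\sqrt{1-2^{-t}}+
\begin{cases}(\rho-d)\,\vartheta(t-3)&\text{if }\rho<\infty,\\[1mm]
\sum_{i\ge1}\vartheta(t-k_i)&\text{if }\rho=\infty,\end{cases}
\]
where $3\le k_1<k_2<\cdots$ are integers. On $[1,\infty)$ we have $h\ge d/2$, and the first three derivatives of $h$ are bounded by a constant $L$ that does not depend on the $k_i$. Let $\Gamma$ be given by Lemma \ref{lem:obs} for these $d$ and $L$, and choose the $k_i$ so that $2^{k_i-2}\ge\Gamma(d+i)$. In both cases $h(k+2)$ is at most a number $R$ with $\Gamma(R)\le C2^k$, for all integers $k\ge2$. The horn is
\[
T:=\{x_1>0,\ |x'|<h(x_1)\}.
\]
It is a smooth domain, $T\subset Z_\rho$, and $T$ contains a translate of every compact subset of $Z_\rho$. Hence $c(T)=c$.

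Since $h'(t)\ge C^{-1}2^{-t}$, we have $|\nu_1|\ge C^{-1}2^{-k}$ on $\partial T\cap\{k<x_1<k+1\}$. For a function $v$, put
\[
e_k:=\int_{T\cap\{k<x_1<k+1\}}v^2 .
\]
Lemma \ref{lem:obs} gives a constant $C_T$ with the following property. If $v$ is $C^2$ and satisfies $|\Delta v|\le(M+1)|v|$ in $\overline T\cap\{x_1\ge1\}$, and vanishes on $\partial T\cap\{x_1\ge1\}$, then for every $k\ge2$
\begin{equation}\label{eq:obs}
e_{k-1}+e_k+e_{k+1}\le7e_k\quad\Longrightarrow\quad e_k\le C_T4^k\int_{\partial T\cap\{x_1>1\}}|\nabla v|^2|\nu_1| .
\end{equation}

\emph{The balls.} From now on the sequence $(a_j)$ is assumed to be nonempty; the empty case is treated in the proof of Theorem \ref{thm:main}. Let $\bar R_j:=\beta^{-1}(a_j)$ and
\[
t_0:=-3,\qquad t_j:=t_{j-1}-2(\bar R_j+3),\qquad s_j:=\tfrac12(t_j+t_{j-1}),
\]
\[
\Pi_j:=\{t_j-1<x_1<t_{j-1}+1\}.
\]
Let $B_j(R)$ be the ball of radius $R$ centered at $(s_j,0)$, and let $U_j$ be the positive solution in $B_j(\bar R_j)$, so that $J(U_j)=a_j$. We only use radii $R\in[\bar R_j/2,\bar R_j+1]$, for which $B_j(R)\subset\{t_j+2<x_1<t_{j-1}-2\}$. An open set $\Omega$ is said to be \emph{of type $(j,R,\eta)$} if
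\[
B_j(R)\subset\Omega\cap\Pi_j\subset B_j(R)\cup\{|x'|<\eta\}.
\]
If $\Omega_k$ is of type $(j,R_k,\eta_k)$, with $R_k\to R$ and $\eta_k\to0$, then Lemma \ref{lem:limit} applies with $D=B_j(R)$ and $O=\Pi_j$.

\smallskip
\emph{The chains.} Fix a smooth nondecreasing function $\omega$ with $\omega(t)=1$ for $t\le1/2$, $\omega(t)=t$ for $t\ge2$, and $\omega(t)\ge t$ everywhere. Let $n\ge1$ be finite or infinite and not larger than the number of levels. Take radii $\mathbf R=(R_j)_{j\le n}$ and a smooth function $w:\R\to(0,\infty)$, constant on $[-2,\infty)$. Define
\[
q(t):=\begin{cases}h(t)^2&\text{if }t\ge0,\\ R_j^2-(t-s_j)^2&\text{if }|t-s_j|\le R_j,\ j\le n,\\0&\text{otherwise,}\end{cases}
\qquad Q:=w^2\,\omega(q/w^2).
\]
If $n<\infty$, redefine $Q(t):=R_n^2-(t-s_n)^2$ for $t\le s_n$. The chain is
\[
\Omega(n,\mathbf R,w):=\{|x'|^2<Q(x_1)\}.
\]
Given positive numbers $\tau_0\le d$ and $\tau_j\le\min\{1,\bar R_j/2\}$, we call the chain \emph{$\tau$--thin} if
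\[
2w\le\tau_0\ \text{ on }\R,\qquad 2w(x_1)\le\tau_j\ \text{ on }\Pi_j,\qquad|R_j-\bar R_j|\le\tau_j\qquad(j\le n).
\]
A $\tau$--thin chain is a smooth domain. It contains $T$ and the balls $B_j(R_j)$, and the rest of it lies in $\{|x'|<2w(x_1)\}$. In particular it is of type $(j,R_j,\tau_j)$ for every $j\le n$. Moreover it coincides with $T$ for $x_1\ge1$, its sections have radius at most $d$ for $-2\le x_1\le3$, and $Q$ is nondecreasing on $[-2,\infty)$.

\subsection{Location of the solutions}

\begin{prop}\label{prop:profile}
Given numbers $r_j>0$, one can choose $\tau_0$ and the $\tau_j$ so that the following holds. If $\Omega$ is a $\tau$--thin chain and $u$ is a solution in $\Omega$ with $J(u)\le b$, then $\|u-U_j\|\le r_j$ or $\|u+U_j\|\le r_j$ for some $j\le n$.
\end{prop}

\begin{proof}
Fix $\gamma\in(0,c)$ with $b<c-\gamma+\inf_ja_j$. We decrease $\tau_0$ and the $\tau_j$ in the course of four steps.

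\medskip
\noindent\emph{Step 1: $c(\Omega)\ge c-\gamma$.}

Let $\Omega_k$ be of type $(j,R_k,\eta_k)$, with $R_k\to\bar R_j$ and $\eta_k\to0$. The sets $\Omega_k\cap\Pi_j$ are uniformly bounded. Rellich's theorem and Lemma \ref{lem:limit}, applied to minimizers for $S(\Omega_k\cap\Pi_j)$ normalized in $L^{p+1}$, give $\liminf_kc(\Omega_k\cap\Pi_j)\ge a_j\ge c$. So we can choose $\tau_j$ such that $c(\Omega\cap\Pi_j)\ge c-\gamma/2$. Set $\Pi_0:=\{x_1>t_0-1\}$. Then $\Omega\cap\Pi_0\subset Z_\rho$, and the same bound holds for $j=0$.

Take Lipschitz functions $\zeta_j(x_1)$, $j\ge0$, vanishing outside $\Pi_j$, such that $\sum\zeta_j^2=1$ and $\sum|\zeta_j'|^2\le1$ on $\Omega$. Their derivatives vanish on $\Omega$ outside the regions $|x_1-t_j|<1$, where the sections have radius at most $\tau_0$. For $v\in C_c^\infty(\Omega)$, the sectional Poincar\'e inequality and the triangle inequality in $L^{(p+1)/2}$ give
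\[
\sum_j\|\zeta_jv\|^2\le(1+\tau_0^2)\|v\|^2,\qquad|v|_{p+1}^2\le\sum_j|\zeta_jv|_{p+1}^2 .
\]
Hence $S(\Omega)\ge(1+\tau_0^2)^{-1}\inf_jS(\Omega\cap\Pi_j)$, and the claim follows for small $\tau_0$.

\medskip
\noindent\emph{Step 2: $|u|^{p-1}>1/2$ at some point with $x_1\le-1$.}

Suppose not. Let $\zeta(x_1)$ vanish for $x_1\ge3$. Using the assumption for $x_1\le-1$, and \eqref{eq:M} with the sectional Poincar\'e inequality for $-1<x_1<3$, we get
\[
\int|u|^{p-1}(\zeta u)^2\le\frac12\int(\zeta u)^2+Md^2\int|\nabla(\zeta u)|^2\le\frac12\|\zeta u\|^2 .
\]
By \eqref{eq:cacc}, $\|\zeta u\|^2\le2\int|\zeta'|^2u^2$. We apply this with $\zeta$ decreasing linearly from $1$ to $0$, first on $[2,3]$ and then on $[-1,0]$. With $e_k$ defined for $v=u$, we obtain
\begin{equation}\label{eq:left}
\int_{\{x_1<2\}}\big(|\nabla u|^2+u^2\big)\le2e_2,
\end{equation}
\begin{equation}\label{eq:neck}
\int_{\{x_1<-1\}}\big(|\nabla u|^2+u^2\big)\le2\int_{\{-1<x_1<0\}}u^2\le4\tau_0^2e_2 .
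\end{equation}

The solution is $C^2$ up to the boundary. Let $E:=\frac12|\nabla u|^2+\frac12u^2-\frac1{p+1}|u|^{p+1}$. The vector field $\partial_1u\,\nabla u-(E,0)$ is divergence free, and its normal component on $\partial\Omega$ is $\frac12|\nabla u|^2\nu_1$. For $t\ge-2$, integrate its divergence over $\Omega\cap\{t<x_1<t'\}$, and let $t'\to\infty$ along a sequence for which the flux through the right end tends to zero. Such a sequence exists because $u\in H$. Since $\nu_1\le0$ for $x_1\ge-2$, we find
\begin{equation}\label{eq:poho}
\int_{\partial\Omega\cap\{x_1>t\}}|\nabla u|^2|\nu_1|=2\int_{\Omega\cap\{x_1=t\}}\big(E-|\partial_1u|^2\big)\le\int_{\Omega\cap\{x_1=t\}}\big(|\nabla u|^2+u^2\big).
\end{equation}
Averaging over $t\in(-2,-1)$ and using \eqref{eq:neck} yields
\begin{equation}\label{eq:wall}
\int_{\partial T\cap\{x_1>1\}}|\nabla u|^2|\nu_1|\le4\tau_0^2e_2 .
\end{equation}

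By unique continuation $e_2>0$. As the $e_k$ are bounded, the quantity $4^{-k}e_k$ has a maximum over the integers $k\ge2$. At a maximum point $k$ we have $e_{k+1}\le4e_k$. We also have $e_{k-1}\le2e_k$, by maximality if $k\ge3$ and by \eqref{eq:left} if $k=2$. Therefore \eqref{eq:obs} applies, and \eqref{eq:wall} gives
\[
e_2\le4^{2-k}e_k\le64\,C_T\tau_0^2\,e_2 .
\]
This is impossible if $64\,C_T\tau_0^2<1$.

\medskip
\noindent\emph{Step 3: There is $\mu>0$, depending only on $b$, $N$ and $p$, such that $|u|_{L^2(B_j(R_j))}\ge\mu$ for some $j\le n$.}

Let $x$ be the point found in Step 2. By \eqref{eq:M}, $\int_{B(x,1)}u^2\ge2\mu^2$ for a constant $\mu$ as stated. The ball $B(x,1)$ does not meet $T$ and meets at most one of the balls $B_j(R_j)$. The rest of $\Omega\cap B(x,1)$ has measure at most $C\tau_0^{N-1}$. By \eqref{eq:M}, it contributes at most $\mu^2$ to the integral if $\tau_0$ is small.

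\medskip
\noindent\emph{Step 4: Conclusion.}

Fix $j$. Let $\Omega_k$ be any open sets of type $(j,R_k,\eta_k)$, with $R_k\to\bar R_j$, $\eta_k\to0$ and $c(\Omega_k)\ge c-\gamma$. Let $u_k$ be solutions in $\Omega_k$ with $J(u_k)\le b$ and $|u_k|_{L^2(B_j(R_k))}\ge\mu$. We claim that a subsequence converges in $H$ to $U_j$ or to $-U_j$. By Steps 1 and 3, this proves the proposition after decreasing $\tau_j$.

Let $B=B_j(\bar R_j)$. Up to a subsequence, $u_k\rightharpoonup u$ in $H$. By Lemma \ref{lem:limit} and Rellich's theorem, $u_\infty:=u\mathbf 1_B$ is a nonzero solution in $B$, and $u_k\to u_\infty$ in $L^2(\Pi_j)\cap L^{p+1}(\Pi_j)$. In particular $J(u_\infty)\ge a_j$.

Take a cut--off $0\le\zeta\le1$, equal to $1$ on $[t_j+1,t_{j-1}-1]$ and to $0$ outside $(t_j,t_{j-1})$. By \eqref{eq:cacc}, $\|\zeta u_k\|^2\to|u_\infty|_{p+1}^{p+1}=\|u_\infty\|^2$, so $\zeta u_k\to u_\infty$ in $H$. For $v_k:=(1-\zeta)u_k\in H^1_0(\Omega_k)$, the same identity gives
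\[
\|v_k\|^2=|v_k|_{p+1}^{p+1}+o(1),\qquad\text{while}\qquad J(u_k)=J(u_\infty)+\kappa|v_k|_{p+1}^{p+1}+o(1).
\]
Suppose that $\|v_k\|$ stays away from zero along a subsequence. Then the first relation and the definition of $S(\Omega_k)$ give $\kappa|v_k|_{p+1}^{p+1}\ge c-\gamma+o(1)$. The second relation gives $b\ge a_j+c-\gamma$, against the choice of $\gamma$.

Thus $u_k\to u_\infty$ in $H$, and $J(u_\infty)\le b<c+a_j\le2c(B)$. So $u_\infty$ does not change sign, and $u_\infty=\pm U_j$ by (a).
\end{proof}

\section{Construction of peaked solutions}\label{sec:LS}

\subsection{One peaked solutions}

As in \cite{DGMP}, the linearization at the model solution has no kernel, and a contraction argument is enough. It is convenient to work in the fixed space $H$, so that the domain enters only through the operator $G_\Omega$.

\begin{lem}\label{lem:contr}
For every $j$ there are positive numbers $r_j\le\frac12\sqrt{m/\kappa}$, $\tau_j$ and $C_j$ with the following property. In every open set $\Omega$ of type $(j,R,\tau_j)$ with $|R-\bar R_j|\le\tau_j$, problem \eqref{eq:NLS} has exactly one solution $u_{j,\Omega}$ with $\|u_{j,\Omega}-U_j\|\le r_j$. This solution is nonnegative. If $\Omega'$ is another such set, then
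\begin{equation}\label{eq:dep}
\|u_{j,\Omega'}-u_{j,\Omega}\|\le C_j\big\|(G_{\Omega'}-G_\Omega)f(u_{j,\Omega})\big\| .
\end{equation}
\end{lem}

\begin{proof}
Write $U=U_j$ and $B=B_j(\bar R_j)$. The map $\phi\mapsto f'(U)\phi$ is compact from $H$ to $L^{(p+1)/p}(B)$. Hence
\[
\mathcal L\phi:=\phi-G_B(f'(U)\phi)
\]
is a compact perturbation of the identity of $H$. It is injective by (a), and so it is invertible. The solutions in $\Omega$ are the nonzero fixed points in $H$ of the $C^1$ map
\[
\Phi_\Omega(u):=u-\mathcal L^{-1}\big(u-G_\Omega f(u)\big).
\]
We have
\begin{align*}
\Phi_\Omega(U)-U&=\mathcal L^{-1}(G_\Omega-G_B)f(U),\\
\Phi_\Omega'(u)\phi&=\mathcal L^{-1}G_\Omega\big[(f'(u)-f'(U))\phi\big]+\mathcal L^{-1}(G_\Omega-G_B)\big[f'(U)\phi\big].
\end{align*}
Since $u\mapsto f'(u)$ is continuous from $H$ to $L^{(p+1)/(p-1)}$, we can choose $r_j\le\frac12\sqrt{m/\kappa}$ so that the first term of $\Phi'_\Omega(u)$ has operator norm at most $1/4$, for $\|u-U\|\le r_j$ and for all $\Omega$.

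As $\tau_j\to0$, Lemma \ref{lem:limit} shows that $\Phi_\Omega(U)\to U$, uniformly over the sets $\Omega$ in the statement. By the compactness of $\phi\mapsto f'(U)\phi$, it also shows that the second term of $\Phi'_\Omega(u)$ tends to zero in operator norm. So, for small $\tau_j$, $\Phi_\Omega$ is a contraction with constant $1/2$ of the closed ball of center $U$ and radius $r_j$ into itself.

Its fixed point $u=u_{j,\Omega}$ is nonzero, because $\|U\|\ge\sqrt{m/\kappa}$. With $S=S(\R^N)$, its negative part satisfies
\[
|u^-|_{p+1}\le|u-U|_{p+1}\le S^{-1/2}r_j\le\tfrac12S^{\frac1{p-1}}.
\]
If $u^-$ were nonzero, it would lie on the Nehari manifold, and then $|u^-|_{p+1}\ge S^{1/(p-1)}$. Hence $u\ge0$. Finally $\|u_{j,\Omega'}-u\|\le2\|\Phi_{\Omega'}(u)-u\|$, which is \eqref{eq:dep} with $C_j=2\|\mathcal L^{-1}\|$.
\end{proof}

\subsection{Solutions with prescribed levels}

\begin{proof}[Proof of Theorem \ref{thm:main}]
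If the sequence is empty, take $\Omega=T$. We know that $c(T)=c$. Identity \eqref{eq:poho} on $T$ with $t=0$ shows that a solution has $\nabla u=0$ on $\partial T$, so there is none by unique continuation. This is the argument of \cite{EL}. Assume now that the sequence is nonempty.

\medskip
\noindent\emph{Step 1: Choice of the necks.}

Take $r_j$ from Lemma \ref{lem:contr}. Then fix $\tau_0$ and the $\tau_j$ so small that both that lemma and Proposition \ref{prop:profile} hold.

Let $R=\bar R_j\pm\tau_j$. The ball $B_j(R)$ is itself of type $(j,R,\tau_j)$, and by (a) the solution $u_{j,B_j(R)}$ has action $\beta(R)$. By \eqref{eq:dep} and Lemma \ref{lem:limit}, $J(u_{j,\Omega})\to\beta(R)$ as $\eta\to0$, uniformly over the sets $\Omega$ of type $(j,R,\eta)$. Since $\beta$ is strictly decreasing, there is $\eta_j\in(0,\tau_j]$ such that
\begin{equation}\label{eq:faces}
\begin{aligned}
J(u_{j,\Omega})&>a_j&&\text{if $\Omega$ is of type }(j,\bar R_j-\tau_j,\eta_j),\\
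J(u_{j,\Omega})&<a_j&&\text{if $\Omega$ is of type }(j,\bar R_j+\tau_j,\eta_j).
\end{aligned}
\end{equation}
Each $x_1$ belongs to at most two of the slabs $\Pi_j$, and these form a locally finite family. So we can fix, once and for all, a function $w$ as in Section \ref{sec:profile} with $2w\le\tau_0$ on $\R$ and $2w\le\eta_j$ on $\Pi_j$ for every $j$.

Consider the chains $\Omega=\Omega(n,\mathbf R,w)$ with $|R_j-\bar R_j|\le\tau_j$. By Proposition \ref{prop:profile} and Lemma \ref{lem:contr}, every solution in $\Omega$ with $J\le b$ is one of the $\pm u_{j,\Omega}$, $j\le n$. The $u_{j,\Omega}$ are positive because $\Omega$ is connected. They are distinct because, for $i\ne j$, $\|U_i-U_j\|\ge\sqrt{2m/\kappa}>r_i+r_j$.

\medskip
\noindent\emph{Step 2: Continuity of the levels.}

Let $\Omega_k=\Omega(n_k,\mathbf R^k,w)$ and $\Omega=\Omega(n,\mathbf R,w)$. Assume that $R_j^k\to R_j$ for each $j$, and that either $n_k=n$ for all $k$ or $n_k\to n=\infty$. Then the profiles $Q_k$ converge to $Q$ locally uniformly. So Lemma \ref{lem:limit} applies with $D=\Omega$ and $O=\R^N$, and \eqref{eq:dep} gives $J(u_{j,\Omega_k})\to J(u_{j,\Omega})$ for each $j$.

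\medskip
\noindent\emph{Step 3: Finitely many levels.}

Let $n$ be finite. On the box $\prod_{j\le n}[\bar R_j-\tau_j,\bar R_j+\tau_j]$, the functions
\[
\mathbf R\mapsto J(u_{j,\Omega(n,\mathbf R,w)})-a_j,\qquad j\le n,
\]
are continuous. By \eqref{eq:faces}, the $j$th function has opposite signs on the two faces $R_j=\bar R_j\pm\tau_j$. The Poincar\'e--Miranda theorem \cite{Ku} gives a common zero $\mathbf R^n$. In $\Omega^n:=\Omega(n,\mathbf R^n,w)$, claims 2 and 3 therefore hold for the levels $a_1,\dots,a_n$.

Since $T\subset\Omega^n$, we have $c(\Omega^n)\le c$. Suppose that the inequality is strict, that is $S:=S(\Omega^n)<S(Z_\rho)$. Let $v_k\rightharpoonup v$ be a minimizing sequence for $S$ with $|v_k|_{p+1}=1$. The set $\Omega^n\cap\{x_1<1\}$ is bounded, and $\Omega^n\cap\{x_1>0\}\subset Z_\rho$. Cutting off $v_k-v$ between $x_1=0$ and $x_1=1$ and using Rellich's theorem, we get
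\[
\|v_k-v\|^2\ge S(Z_\rho)|v_k-v|_{p+1}^2+o(1).
\]
With $\theta:=|v|_{p+1}^{p+1}$, the Brezis--Lieb lemma \cite{BL} yields
\[
S\ge S\,\theta^{\frac2{p+1}}+S(Z_\rho)(1-\theta)^{\frac2{p+1}},
\]
which forces $\theta=1$. Thus $c(\Omega^n)$ is attained, by a solution with action smaller than $c$. But all the solutions with $J\le b$ have action $a_j\ge c$. Hence $c(\Omega^n)=c$, and the theorem is proved for finite sequences.

\medskip
\noindent\emph{Step 4: Infinitely many levels.}

By a diagonal argument, along a subsequence $R_j^n\to R_j$ for every $j$. Let $\Omega:=\Omega(\infty,\mathbf R,w)$. By Step 2, $J(u_{j,\Omega})=a_j$ for all $j$, so claims 2 and 3 follow from Step 1. Every function in $C_c^\infty(\Omega)$ belongs to $H_0^1(\Omega^n)$ for large $n$ in the subsequence, whence $c(\Omega)\ge c$. The reverse inequality holds because $T\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
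If $\sigma>m$, apply Theorem \ref{thm:main} with the single level $a_1=b=\sigma$. If $\sigma=m$, take $\Omega=\R^N$. In both cases $\sigma(\Omega)=\sigma$ is attained.

Next, apply the theorem with $a_j=\sigma+\frac c{2j}$, $j\ge1$, and $b=\sigma+\frac c2$. Then $\sigma(\Omega)=\sigma$ is not attained.

Since minimizers for $c(\Omega)$ are solutions, the first construction gives A1 for $c=\sigma$ and B1 for $c<\sigma$. The second one gives A2 and B2, respectively.
\end{proof}

\section{Countability of the levels}\label{sec:count}

Let $\Omega$ be an arbitrary domain, let $G=G_\Omega$, and let $u$ be a positive solution. The nonlinearity is in general not analytic at $0$. We get around this by writing nearby solutions as $u(1+z)$, with $z$ small in $L^\infty(\Omega)$. The following lemmas justify this choice without using any information on $\partial\Omega$.

\begin{lem}\label{lem:dom}
If $g\in L^2\cap L^\infty$ vanishes on $\{u\le\delta\}$, then $|Gg|\le\delta^{-1}|Gg|_\infty\,u$. Moreover, for every $\theta>0$ there is $C$ such that $G(u^{1+\theta})\le Cu$.
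\end{lem}

\begin{proof}
Let $t=\delta^{-1}|Gg|_\infty$. The function $\psi=(Gg-tu)^+\in H^1_0(\Omega)$ vanishes on $\{u>\delta\}$. Hence $\|\psi\|^2=\int(g-tu^p)\psi\le0$, and $\psi=0$. The same argument applies to $-g$.

For the second claim, let $\delta_i=2^{-i}|u|_\infty$ and let $g_i$ be the characteristic function of $\{\delta_i<u\le2\delta_i\}$, $i\ge1$. By \eqref{eq:sup} and the first claim, $Gg_i\le u/\delta_i$. Therefore
\[
G(u^{1+\theta})\le\sum_{i\ge1}(2\delta_i)^{1+\theta}Gg_i\le2^{1+\theta}\Big(\sum_{i\ge1}\delta_i^\theta\Big)u .\qedhere
\]
\end{proof}

From now on $\theta:=(p-1)/2$, so that $p=1+2\theta$.

\begin{lem}\label{lem:compact}
The operator $Kz:=G(u^pz)/u$ is compact on $L^\infty(\Omega)$.
\end{lem}

\begin{proof}
Since $G(u^p)=u$, the operator $K$ is bounded. Let $K_\delta z:=K(z\mathbf 1_{\{u>\delta\}})$. By Lemma \ref{lem:dom},
\[
|(K-K_\delta)z|\le\delta^\theta|z|_\infty\,\frac{G(u^{1+\theta})}u\le C\delta^\theta|z|_\infty .
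\]
So it is enough to prove that $K_\delta$ is compact.

Let $z_k$ be bounded in $L^\infty$. Up to a subsequence, $z_k\to z$ in the weak--$*$ topology. Set $g_k:=u^p(z_k-z)\mathbf 1_{\{u>\delta\}}$ and $v_k:=Gg_k$. Then $v_k\rightharpoonup0$ in $H$, so $|v_k|\rightharpoonup0$ in $L^2$ by Rellich's theorem. As $u^p\in L^2$,
\[
\|v_k\|^2=\int g_kv_k\le C\int u^p|v_k|\to0 .
\]
By \eqref{eq:sup}, $|v_k|_\infty\to0$. By Lemma \ref{lem:dom}, $|K_\delta(z_k-z)|_\infty=|v_k/u|_\infty\to0$.
\end{proof}

\begin{lem}\label{lem:ratio}
If $v_k$ are positive solutions and $v_k\to u$ in $H$, then $v_k/u\to1$ in $L^\infty(\Omega)$.
\end{lem}

\begin{proof}
We have $v_k-u=G(v_k^p-u^p)$, so $|v_k-u|_\infty\to0$ by \eqref{eq:M} and \eqref{eq:sup}. Let $y:=u+G(u^{1+\theta})$. By Lemma \ref{lem:dom}, $u\le y\le C_1u$. For $0<\varepsilon\le1/(2C_1)$, put $y_\pm:=u\pm\varepsilon y$. Then $|y_\pm^p-u^p|\le C_2\varepsilon u^p$, with $C_2$ independent of $\varepsilon$, and
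\[
-\Delta y_\pm+y_\pm=u^p\pm\varepsilon(u^p+u^{1+\theta}).
\]
Fix $\delta>0$ with $C_2\delta^\theta\le1$ and $p(2\delta)^{p-1}\le1/2$. On $\{u\le\delta\}$, the right--hand side is at least $y_+^p$ for the upper sign and at most $y_-^p$ for the lower sign.

Let $k$ be so large that $|v_k-u|_\infty\le\varepsilon\delta$. Then $y_-\le v_k\le y_+$ on $\{u>\delta\}$. Thus $\psi:=(v_k-y_+)^+$ vanishes outside $\{u\le\delta\}$, and on this set $v_k\le2\delta$. Testing with $\psi$ gives
\[
\|\psi\|^2\le\int(v_k^p-y_+^p)\psi\le\frac12\int\psi^2,
\]
so $\psi=0$. In the same way $(y_--v_k)^+=0$. Hence $|v_k/u-1|\le C_1\varepsilon$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By the binomial series, the map
\[
F(z):=1+z-K\big((1+z)^p\big)
\]
is real analytic on the open unit ball of $L^\infty(\Omega)$. We have $F(z)=0$ exactly when $u(1+z)$ is a solution. By Lemma \ref{lem:compact}, $F'(0)=I-pK$ is a Fredholm operator of index zero.

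The Ljapunov--Schmidt reduction, with the analytic implicit function theorem, gives analytic maps $\xi\mapsto z(\xi)\in L^\infty$ and $\xi\mapsto\Psi(\xi)\in\R^\ell$. They are defined near $0$ in $\ker F'(0)\simeq\R^\ell$, and $z(0)=0$. The zeros of $F$ near $0$ are exactly the $z(\xi)$ with $\Psi(\xi)=0$, where $\xi$ is the projection of the zero onto the kernel. The action of the corresponding solution is
\[
a(\xi):=\kappa\int u^{p+1}\big(1+z(\xi)\big)^{p+1},
\]
which is an analytic function of $\xi$.

Suppose that there are positive solutions $v_k\to u$ with $J(v_k)\neq J(u)$. By Lemma \ref{lem:ratio}, the origin belongs to the closure of the semianalytic set $\{\Psi=0,\ a\ne a(0)\}$. By the curve selection lemma \cite{Lo}, there is an analytic arc $\xi(t)$, $0\le t<1$, with $\xi(0)=0$, that lies in this set for $t>0$. Then
\[
t\mapsto G\big(u^p(1+z(\xi(t)))^p\big)
\]
is a $C^1$ curve in $H^1_0(\Omega)$ made of critical points of $J$. So $J$ is constant along it, which contradicts $a(\xi(t))\ne a(0)$.

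Thus $J$ is locally constant on the set of positive solutions. This set is a separable metric space, so $J$ takes at most countably many values on it. If $\Omega$ is bounded, the positive solutions with $J\le b$ form a compact set, by Rellich's theorem and the bound $J\ge m$. Hence $J$ takes finitely many values on them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If $A$ is at most countable and $m\notin A$, we apply Theorem \ref{thm:main} to an enumeration of $A$. This is allowed since $b<2c\le c+\inf A$.

Conversely, solutions with $J\le b<2c(\Omega)$ do not change sign, so $A$ is at most countable by Theorem \ref{thm:count}. A solution with action $m$, extended by zero, would be a minimizer for $c(\R^N)$ and would vanish nowhere. This is impossible, since the complement of a smooth domain $\Omega\ne\R^N$ has nonempty interior.
\end{proof}

\begin{thebibliography}{99}

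\bibitem{AST} Adami R., Serra E., Tilli P., \emph{NLS ground states on graphs}, Calc. Var. PDE \textbf{54} (2015), 743--761.

\bibitem{BaL} Bahri A., Lions P.-L., \emph{On the existence of a positive solution of semilinear elliptic equations in unbounded domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14} (1997), 365--413.

\bibitem{BC} Benci V., Cerami G., \emph{Positive solutions of some nonlinear elliptic problems in exterior domains}, Arch. Ration. Mech. Anal. \textbf{99} (1987), 283--300.

\bibitem{BF} Brasco L., Franzina G., \emph{A pathological example in nonlinear spectral theory}, Adv. Nonlinear Anal. \textbf{8} (2019), 707--714.

\bibitem{BL} Brezis H., Lieb E., \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CdV} Colin de Verdi\`ere Y., \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. \textbf{20} (1987), 599--615.

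\bibitem{Da1} Dancer E.N., \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations \textbf{74} (1988), 120--156.

\bibitem{Da2} Dancer E.N., \emph{Real analyticity and non-degeneracy}, Math. Ann. \textbf{325} (2003), 369--392.

\bibitem{DDGS} De Coster C., Dovetta S., Galant D., Serra E., \emph{On the notion of ground state for nonlinear Schr\"odinger equations on metric graphs}, Calc. Var. PDE \textbf{62} (2023), 159.

\bibitem{DDGST} De Coster C., Dovetta S., Galant D., Serra E., Troestler C., \emph{Constant sign and sign changing NLS ground states on noncompact metric graphs}, Anal. PDE \textbf{19} (2026), 203--240.

\bibitem{DGMP} Dovetta S., Ghimenti M., Micheletti A.M., Pistoia A., \emph{Peaked and low action solutions of NLS equations on graphs with terminal edges}, SIAM J. Math. Anal. \textbf{52} (2020), 2874--2894.

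\bibitem{EL} Esteban M.J., Lions P.-L., \emph{Existence and non-existence results for semilinear elliptic problems in unbounded domains}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{93} (1982), 1--14.

\bibitem{FS} Feireisl E., Simondon F., \emph{Convergence for semilinear degenerate parabolic equations in several space dimensions}, J. Dynam. Differential Equations \textbf{12} (2000), 647--673.

\bibitem{FNSS} Fu\v c\'ik S., Ne\v cas J., Sou\v cek J., Sou\v cek V., \emph{Spectral analysis of nonlinear operators}, Lecture Notes in Math. 346, Springer, 1973.

\bibitem{GNN} Gidas B., Ni W.-M., Nirenberg L., \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{GT} Gilbarg D., Trudinger N.S., \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HSS} Hempel R., Seco L.A., Simon B., \emph{The essential spectrum of Neumann Laplacians on some bounded singular domains}, J. Funct. Anal. \textbf{102} (1991), 448--483.

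\bibitem{JK} Jerison D., Kenig C.E., \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. \textbf{121} (1985), 463--494.

\bibitem{Ku} Kulpa W., \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem{Kw} Kwong M.K., \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{LTW} Lien W.C., Tzeng S.Y., Wang H.C., \emph{Existence of solutions of semilinear elliptic problems on unbounded domains}, Differential Integral Equations \textbf{6} (1993), 1281--1298.

\bibitem{LN} Lin C.-S., Ni W.-M., \emph{A counterexample to the nodal domain conjecture and a related semilinear equation}, Proc. Amer. Math. Soc. \textbf{102} (1988), 271--277.

\bibitem{Lo} \L ojasiewicz S., \emph{Ensembles semi-analytiques}, Lecture notes, IHES, 1965.

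\bibitem{NTV} Noris B., Tavares H., Verzini G., \emph{Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains}, Anal. PDE \textbf{7} (2014), 1807--1838.

\end{thebibliography}
\end{document}
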